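\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\calA}{\mathcal A}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
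\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{On the Peterson subalgebra of the double affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $K$-theoretic Peterson subalgebra for every symmetrizable Kac--Moody group. Its spherical Schubert classes are difference operators whose coefficients are given by the monopole formula, that is, by the characters of the slices in the double affine Grassmannian.

We prove that these classes multiply by convolution, are invariant under the Weyl group, and satisfy the quantum $Q$-system. We deduce a Peterson isomorphism, which takes them to Novikov variables and quantum line bundles on the Kac--Moody flag variety. In affine type it follows that, for every simple gauge group, the dual $K$-theoretic instanton partition function defined by the monopole formula is a tau function of the non-autonomous difference Toda system.
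\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple group. The torus-equivariant homology of its affine Grassmannian is a commutative subalgebra of the affine nil-Hecke algebra, and a localization of this subalgebra is the quantum cohomology of $G/B$ \cite{P97,LS10}. The $K$-theoretic version was conjectured in \cite{LLMS18} and proved by Kato \cite{K18}. Xiong, Zainoulline and Zhong \cite{XZZ} studied the Peterson subalgebra for a general oriented theory. They showed that, rationally, it is generated by the equivariant coefficient ring and the Weyl invariant classes, and they computed its localization for $SL_2$.

All of this requires the Weyl group $W$ of $G$ to be finite. If $G$ is a Kac--Moody group, its affine Grassmannian is the double affine Grassmannian of \cite{BF10}. The affinization of $W$ is no longer a Coxeter group and the Schubert varieties have infinite dimension, so the usual constructions of the Peterson subalgebra do not apply. What is available is a definition of the transversal slices, as Coulomb branches of quiver gauge theories \cite{BFN18,BFN19,NW23}. The monopole formula \cite{CHZ14,CFHM14} attaches to the slice with coweights $\la\ge\mu$ a rational function $H^\la_\mu$ of the torus variable $z$ and the loop rotation variable $q$. In this paper we show that these functions are the localizations of Schubert classes in a ring for which Peterson's theory holds.

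Let $G$ be any symmetrizable Kac--Moody group. We write $\al_i$ for the simple coroots, $\om_i$ for the fundamental coweights, and $2d_i=(\al_i,\al_i)$. Let $t_\mu$ be the shift $z\mapsto q^\mu z$. For a dominant coweight $\la$ put
\[
\sQ_\la=\sum_{\mu\le\la}H^\la_\mu(q^{\mu/2}z)\,t_\mu .
\]
This stands for the structure sheaf of a spherical Schubert variety. The monopole formula with flavour fluxes gives in the same way its twists $\sQ_\la(s)$ by sheaves of rank one, and the classes of line bundles on convolution varieties. Let $\bfZ$ be the algebra generated by the $\sQ_\la(s)$. The first result says that the product of difference operators is convolution, and that $\bfZ$ consists of invariant classes.

\begin{thm}[cf. Theorems~\ref{thm:conv} and~\ref{thm:weyl}]
We have $\sQ_\la\sQ_{\la'}=\sQ_{\la+\la'}$, and every monopole sum with flavour fluxes is a coefficient of an ordered product of classes $\sQ_\la(s)$. All elements of $\bfZ$ are Weyl symmetric. In particular, $H^\la_\mu$ vanishes outside the Tits cone, and inside it $e_{w\mu}H^\la_{w\mu}=w(e_\mu H^\la_\mu)$ for explicit finite products $e_\mu$.
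\end{thm}

The second result gives quadratic relations, which at $q=1$ determine all the $H^\la_\mu$.

\begin{thm}[cf. Theorem~\ref{thm:Q}]
For $s\in\frac1{d_i}\bbZ$ we have
\[
q^{(\om_i,\om_i)/d_i}\,\sQ_{\om_i}(s-\tfrac1{d_i})\,\sQ_{\om_i}(s+\tfrac1{d_i})=\sQ_{\om_i}(s)^2-\sQ_{2\om_i-\al_i}(s),
\]
and the last term is a monomial in the classes of the neighbouring vertices. This is the quantum $Q$-system of $G$.
\end{thm}

The elements of $\bfZ$ are regular at $q=1$. Guided by \cite{XZZ}, we let the Peterson subalgebra $\bfD$ be generated by their values at $q=1$ and by the characters of the torus.

\begin{thm}[cf. Theorem~\ref{thm:pet}]
After inverting the $\sQ_\la$ and completing, $\bfZ$ becomes the algebra of $q$-difference operators in the Novikov variables. The localization of $\bfD$ is a dense subring of the quantum $K$-ring of $G/B$, and $\sQ_\la$ corresponds to the Novikov monomial $x^\la$.
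\end{thm}

Finally, let $G$ be the affinization of a simple group. Weyl symmetry turns the level one class $\sQ_{\om_0}$ into a Fourier series of instanton partition functions, as in \cite{NO06}.

\begin{thm}[cf. Theorem~\ref{thm:toda}]
For every simple gauge group, the dual $K$-theoretic instanton partition function is the zeroth tau function of a solution of the quantum non-autonomous difference Toda system. On the self-dual background $q=1$ it solves the classical system.
\end{thm}

For $SU(2)$ such equations were conjectured and later proved by Bershtein and Shchechkin \cite{BS17,BS19}. For $SU(N)$ they were proposed in \cite{BGM19}. Their cohomological counterpart for a general gauge group was proposed in \cite{BGT21}.

In finite type, the relation between the affine Grassmannian, $Q$-systems and the Toda lattice is developed in \cite{CW19,SS19,K20,DK24}. We borrow two ideas from earlier work. One is to cut a fermionic sum into sums over half-lines. It is due to Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM}, and in symmetric type Lemma~\ref{lem:tails} is an operator form of their identities. The other is to write such sums as ordered products in a quantum torus, with time evolution given by a Gaussian and quantum dilogarithms \cite{DK14,SS19,DK24}. The step which turns these formal identities into statements about slices is Weyl symmetry for infinite $W$. We obtain it by conjugating the whole problem into the invariant difference operators of rank one.

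The scope of the results is as follows. We treat $K$-theory only, and we do not construct a basis of Iwahori Schubert classes. The theorems are proved for the monopole sums, and Remark~\ref{rem:geom} lists what is known about their geometric meaning. The quantum $K$-ring of a Kac--Moody flag variety is defined here through its $J$-function rather than by stable maps.

\medskip

In Section~\ref{sec:def} we define the classes and the algebra $\bfZ$. Section~\ref{sec:conv} treats convolution and the $Q$-system, and Section~\ref{sec:weyl} treats Weyl symmetry. The Peterson isomorphism is proved in Section~\ref{sec:pet}, and Section~\ref{sec:aff} is devoted to the affine case.

\section{The monopole formula and the Schubert classes}\label{sec:def}

In this section we introduce an algebra of difference operators and write the monopole formula in it.

Let $P$ be a lattice with a symmetric $\bbQ$-valued form. Let $\al_i\in P$, $i\in I$, be finitely many linearly independent vectors with $(\al_i,\al_i)=2d_i$, where the $d_i$ are positive integers. Put $\al^\vee=2\al/(\al,\al)$. We assume that $(P,\al_i^\vee)\subset\bbZ$, that $(\al_i,\al_j)\le0$ for $i\ne j$, and that there are $\om_i\in P$ with $(\om_i,\al_j^\vee)=\de_{ij}$. Every symmetrizable generalized Cartan matrix comes from such data. Here $P$ is the coweight lattice of $G$ and the $\al_i^\vee$ are its simple roots.

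The group $W$ is generated by the reflections $r_i\mu=\mu-(\mu,\al_i^\vee)\al_i$. We write $Q_+=\sum\bbZ_{\ge0}\al_i$ and $\ep_i=1/d_i$, and let $P_+$ be the set of dominant elements of $P$. The role of the weight lattice is played by
\[
X=\{\nu\in P\otimes\bbQ\mid(\nu,\al_i)\in\bbZ\text{ for all }i\}.
\]
A pair $(\la,s)\in P_+\times\bbQ$ is \emph{admissible} if $s\la\in X$. We use the notation $(a)_n=\prod_{k=0}^{n-1}(1-q^ka)$.

Let $\bbK$ be the field of rational functions over $\bbQ$ in the monomials $q^az^\nu$, with $a\in\bbQ$ and $\nu\in P\otimes\bbQ$. The substitution $z\mapsto q^\mu z$ multiplies $z^\nu$ by $q^{(\mu,\nu)}$, and $w\in W$ acts by $z^\nu\mapsto z^{w\nu}$. Let $\calA$ be the algebra of series $\sum_{\mu\in P}f_\mu t_\mu$, $f_\mu\in\bbK$, supported on a finite union of cones $\la-Q_+$. The product is given by
\[
t_\mu t_\nu=t_{\mu+\nu},\qquad t_\mu f(z)=f(q^\mu z)t_\mu .
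\]
A series of elements of $\calA$ converges if their supports lie in one such union and each $\mu$ occurs finitely often. Closures are taken in this sense.

It is convenient to use the symmetric notation $[f]_\mu=f(q^{\mu/2}z)t_\mu=t_\mu f(q^{-\mu/2}z)$. Then
\begin{equation}\label{eq:mono}
[z^a]_\mu[z^b]_\nu=q^{((b,\mu)-(a,\nu))/2}[z^{a+b}]_{\mu+\nu}.
\end{equation}
For $s\in\bbQ$ the map $g^s\colon[f]_\mu\mapsto[z^{-s\mu}f]_\mu$ is an automorphism of $\calA$. Put $g=g^1$ and $T_\mu(s)=g^s(t_\mu)$. Products indexed by $s$ are always taken with $s$ increasing from left to right. For a finitely supported family $\nu_\bullet=(\nu_s)$ in $P$, formula \eqref{eq:mono} gives
\begin{equation}\label{eq:ord}
\prod_sT_{\nu_s}(s)=\big[q^{-c(\nu_\bullet)}z^{-\sum s\nu_s}\big]_{\sum\nu_s},\qquad
c(\nu_\bullet)=\tfrac12\sum_{s<u}(u-s)(\nu_s,\nu_u).
\end{equation}

Put $y_i(s)=T_{-\al_i}(s)$ and
\[
E_i(s)=\sum_{n\ge0}\frac{y_i(s)^n}{(q)_n}\ \text{ if }s\in\ep_i\bbZ,\qquad E_i(s)=1\ \text{ otherwise}.
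\]
For fixed $s$ these elements commute, and we let $E(s)$ be their product. For a bounded interval $U$ put $E_U=\prod_{s\in U}E(s)$, which is a finite product. Consider also
\[
\calJ(s)=\prod_{u\ge s}E(u),\qquad\calK(s)=\prod_{u<s}E(u).
\]
By \eqref{eq:ord}, the coefficients of $\calJ(s)$ are Laurent series in the variables $z^{\al_i^\vee}$. Those of $\calK(s)$ are Laurent series in the inverse variables.

\begin{lemma}\label{lem:tails}
These series are expansions of rational functions. The resulting elements of $\calA$ satisfy
\[
\calJ(s)=E_{[s,u)}\calJ(u)\quad(s\le u),\qquad\calJ(s+1)=g(\calJ(s)),\qquad\calK(s)=\calJ(s)^{-1}.
\]
\end{lemma}

\begin{proof}
The first two identities hold for the series, because $g(E(u))=E(u+1)$. With $E=E_{[s,s+1)}$ we therefore have
\begin{equation}\label{eq:rec}
\calJ(s)=E\,g(\calJ(s)),\qquad\text{and likewise}\qquad g(\calK(s))=\calK(s)E .
\end{equation}
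The map $g$ multiplies the coefficient at $-\be$ by $z^\be$. So each equation expresses $1-z^\be$ times the coefficient at $-\be$ through shifts of the coefficients at $-\be'$, $\be'<\be$. Rationality follows by induction on the height of $\be$, and the identities then hold in $\calA$.

By \eqref{eq:rec} the product $\calK(s)\calJ(s)$ is fixed by $g$. It is therefore supported at $0$, where its coefficient is $1$.
\end{proof}

Let $\la_\bullet=(\la_s)$ be a finitely supported family with every $(\la_s,s)$ admissible, and let $\mu\in P$. A \emph{flux} is a finitely supported family $\ga_s=\sum_i\ga_{s,i}\al_i\in Q_+$ such that $\ga_{s,i}=0$ for $s\notin\ep_i\bbZ$ and $\sum_s(\la_s-\ga_s)=\mu$. The \emph{monopole sum} is
\begin{equation}\label{eq:monopole}
H(\la_\bullet,\mu)=\sum_{\ga_\bullet}\frac{q^{-c(\la_\bullet-\ga_\bullet)}\,z^{-\sum s(\la_s-\ga_s)}}{\prod_{s,i}(q)_{\ga_{s,i}}}.
\end{equation}

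We regard it as an element of $\bbK$ in the following way. Choose $r$ such that $\la_\bullet$ is supported in $[-r,r)$. Fix the $\ga_s$ for $s\in[-r,r)$ and the two totals $\sum_{s\ge r}\ga_s$ and $\sum_{s<-r}\ga_s$. There are finitely many choices. For each of them, \eqref{eq:ord} shows that the sum is the product of a single term, a shifted coefficient of $\calJ(r)$, and a shifted coefficient of $\calK(-r)$. We replace these two series by their rational values. In other words,
\begin{equation}\label{eq:sum}
\sum_\mu[H(\la_\bullet,\mu)]_\mu=\calK(-r)\Big(\prod_{-r\le s<r}T_{\la_s}(s)E(s)\Big)\calJ(r).
\end{equation}
By Lemma~\ref{lem:tails} this does not depend on $r$. The procedure only sums geometric series, so it gives the actual value of \eqref{eq:monopole} whenever that sum converges as a series in $q$.

\begin{definition}
Let $\sQ(\la_\bullet)$ be the element \eqref{eq:sum}. If $\la_\bullet$ consists of a single $\la$ placed at $s$, we denote it by $\sQ_\la(s)$. For $s=0$ we write $\sQ_\la=\sum_\mu[H^\la_\mu]_\mu$. We let $\bfZ\subset\calA$ be the $\bbZ[q^\bbQ]$-algebra generated by the $\sQ_\la(s)$ with $(\la,s)$ admissible.
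\end{definition}

\begin{remark}\label{rem:geom}
Suppose that all $d_i=1$, and write $\sum_s\la_s-\mu=\sum v_i\al_i$. Listing each integer $s$ exactly $\ga_{s,i}$ times gives a dominant cocharacter $m_i$ of $GL(v_i)$. Similarly $\la_\bullet$ gives flavour cocharacters $\kappa_i$. Then $c(\la_\bullet)-c(\la_\bullet-\ga_\bullet)$ equals
\[
-\sum_{i,\,a<b}|m_{i,a}-m_{i,b}|+\frac12\sum_{\text{edges }ij}\sum_{a,b}|m_{i,a}-m_{j,b}|+\frac12\sum_{i,a,b}|m_{i,a}-\kappa_{i,b}| .
\]
So, up to a monomial, \eqref{eq:monopole} is the monopole formula of \cite{CHZ14} with background fluxes $\kappa$. When it converges, $H^\la_\mu$ is the character of the coordinate ring of the Coulomb branch \cite{BFN18}. Background fluxes correspond to line bundles on its partial resolutions \cite{BFN21}.

In type $ADE$ these varieties are the generalized slices in the affine Grassmannian and their convolution diagrams \cite{BFN19,BFN21}. In affine type $A$, for dominant $\mu$, they are Uhlenbeck spaces \cite{NT17}. For arbitrary $d_i$, \eqref{eq:monopole} is the twisted monopole formula of \cite{CFHM14}; see \cite{NW23} for the associated varieties. None of these identifications is used in the proofs below.
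\end{remark}

\section{Convolution and the $Q$-system}\label{sec:conv}

We now compute the products of the Schubert classes. Let $\Psi_s$ be the automorphism $Y\mapsto\calJ(s)Y\calJ(s)^{-1}$ of $\calA$.

\begin{theorem}\label{thm:conv}
We have $\Psi_s(\sQ_\la(s))=T_\la(s)$. Moreover,
\[
\sQ_\la(s)\sQ_{\la'}(s)=\sQ_{\la+\la'}(s),\qquad\sQ_\la(s+1)=g(\sQ_\la(s)),\qquad\sQ(\la_\bullet)=\prod_s\sQ_{\la_s}(s).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:sum} and Lemma~\ref{lem:tails}, $\sQ_\la(s)=\calJ(s)^{-1}T_\la(s)\calJ(s)$. This gives the first three claims. Let $s_1<\dots<s_n$ be the support of $\la_\bullet$. Since $\calJ(s)\calJ(u)^{-1}=E_{[s,u)}$, the product of the $\sQ_{\la_s}(s)$ is
\[
\calK(s_1)\,T_{\la_{s_1}}(s_1)\,E_{[s_1,s_2)}\,T_{\la_{s_2}}(s_2)\cdots T_{\la_{s_n}}(s_n)\,\calJ(s_n),
\]
which is \eqref{eq:sum}.
\end{proof}

On coefficients, multiplicativity reads
\[
H^{\la+\la'}_\mu(z)=\sum_{\nu+\nu'=\mu}H^\la_\nu(q^{-\nu'/2}z)\,H^{\la'}_{\nu'}(q^{\nu/2}z).
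\]

We will need the commutation rule with $E_i(u)$, $u\in\ep_i\bbZ$. By \eqref{eq:mono},
\begin{equation}\label{eq:comm}
y_i(u)\,[z^\nu]_\mu=q^{-(\nu+u\mu,\al_i)}\,[z^\nu]_\mu\,y_i(u).
\end{equation}
Replacing $y_i(u)$ by $qy_i(u)$ multiplies $E_i(u)$ by $1-y_i(u)$. Hence $T_{\om_i}(s)$ commutes with all $E_j(u)$ for $j\ne i$ and with $E_i(s)$, while for $s\in\ep_i\bbZ$
\begin{equation}\label{eq:mut}
E_i(s)\,T_{\om_i}(s+\ep_i)\,E_i(s)^{-1}=T_{\om_i}(s+\ep_i)\,(1-y_i(s)).
\end{equation}

\begin{lemma}\label{lem:fact}
Let $(\la,s)$ be admissible. Write $\la=\kappa+\sum n_j\om_j$, with $\kappa$ orthogonal to all $\al_j$. Then $\sQ_\kappa(s)=T_\kappa(s)$ and, up to a power of $q$,
\[
\sQ_\la(s)=T_\kappa(s)\prod_j\prod_{a=0}^{n_j-1}\sQ_{\om_j}\big(\ep_j\lfloor d_js+a/n_j\rfloor\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $T_\kappa(s)$ commutes with every $y_j(u)$. This gives the first claim.

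Let $u=\ep_j\lfloor d_js+a/n_j\rfloor$. It is the element of $\ep_j\bbZ$ nearest to $s$ from below or from above. If $u\le s$, the only possible factor of $E_{[u,s)}$ with index $j$ is $E_j(u)$. If $u>s$, then $E_{[s,u)}$ has no such factor. In both cases $\Psi_s(\sQ_{\om_j}(u))=T_{\om_j}(u)$.

Admissibility says that $n_jd_js\in\bbZ$, so $\sum_a\lfloor d_js+a/n_j\rfloor=n_jd_js$. By \eqref{eq:mono}, $\Psi_s$ therefore takes the right-hand side to a power of $q$ times $T_\la(s)$.
\end{proof}

The coweight $2\om_i-\al_i$ is dominant. It pairs to $0$ with $\al_i^\vee$ and to $n_{ij}=-(\al_i,\al_j^\vee)$ with $\al_j^\vee$ for $j\ne i$. It forms an admissible pair with every $s\in\ep_i\bbZ$, because $(\al_i,\al_j)\in d_i\bbZ$.

\begin{theorem}\label{thm:Q}
For $i\in I$ and $s\in\ep_i\bbZ$ we have
\[
q^{\ep_i(\om_i,\om_i)}\,\sQ_{\om_i}(s-\ep_i)\,\sQ_{\om_i}(s+\ep_i)=\sQ_{\om_i}(s)^2-\sQ_{2\om_i-\al_i}(s).
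\]
\end{theorem}

\begin{proof}
The element $T_{\om_i}(s-\ep_i)$ commutes with $E_{[s-\ep_i,s)}$. The product $E_{[s,s+\ep_i)}$ is $E_i(s)$ followed by factors with indices $j\ne i$. So \eqref{eq:mut} gives
\begin{equation}\label{eq:pm}
\begin{aligned}
\Psi_s(\sQ_{\om_i}(s-\ep_i))&=T_{\om_i}(s-\ep_i),\\
\Psi_s(\sQ_{\om_i}(s+\ep_i))&=T_{\om_i}(s+\ep_i)(1-y_i(s)).
\end{aligned}
\end{equation}
By \eqref{eq:ord} the product of these two elements is $q^{-\ep_i(\om_i,\om_i)}\big(T_{2\om_i}(s)-T_{2\om_i-\al_i}(s)\big)$. Now apply $\Psi_s^{-1}$.
\end{proof}

When the last term is expanded by Lemma~\ref{lem:fact}, this is a quantization of the $Q$-system of \cite{HKOTY}, for an arbitrary symmetrizable Cartan matrix.

We next switch off the loop rotation. Let $\calO\subset\bbK$ be the local ring of functions regular under the specialization $q^a\mapsto1$. Its maximal ideal is generated by $1-q$, and we denote its residue field by $\bbK_1$. Let $\calA_\calO\subset\calA$ consist of the series with coefficients in $\calO$. The quotient $\calA_1=\calA_\calO/(1-q)$ is commutative.

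\begin{prop}\label{prop:reg}
The automorphisms $\Psi_s^{\pm1}$ preserve $\calA_\calO$. In particular, $\bfZ\subset\calA_\calO$.
\end{prop}

\begin{proof}
Let $\mathfrak n$ be the space of series supported on $-Q_+\smallsetminus\{0\}$ with coefficients in $(1-q)^{-1}\calO$. Since $\calA_1$ is commutative, $[\mathfrak n,\mathfrak n]\subset\mathfrak n$ and $[\mathfrak n,\calA_\calO]\subset\calA_\calO$. So $\exp\mathfrak n$ is a group, by the Baker--Campbell--Hausdorff formula, and it normalizes $\calA_\calO$. It contains
\[
E_i(u)=\exp\sum_{n\ge1}\frac{y_i(u)^n}{n(1-q^n)},\qquad u\in\ep_i\bbZ,
\]
and hence it contains $E=E_{[s,s+1)}$.

Let $L=\log\calJ(s)$. By \eqref{eq:rec}, $L-g(L)$ is $\log E$ plus a series of commutators in $\log E$ and $g(L)$. The coefficient at $-\be$ of these commutators involves only coefficients of $L$ of smaller height. As $1-z^\be$ is a unit of $\calO$, induction gives $L\in\mathfrak n$.
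\end{proof}

\begin{corollary}\label{cor:unique}
At $q=1$ write $\sQ_{\om_i}(s)=T_{\om_i}(s)u_i(s)$ for $s\in\ep_i\bbZ$. The $u_i(s)$ form the only family in $\calA_1$ which is supported on $-Q_+$, has constant terms $1$, and satisfies $u_i(s+1)=g(u_i(s))$ and
\[
u_i(s-\ep_i)\,u_i(s+\ep_i)=u_i(s)^2-y_i(s)\prod_{j\ne i}\prod_{a=0}^{n_{ij}-1}u_j\big(\ep_j\lfloor d_js+a/n_{ij}\rfloor\big).
\]
\end{corollary}

\begin{proof}
The equations follow from Theorems~\ref{thm:conv} and~\ref{thm:Q} and Lemma~\ref{lem:fact}. Suppose two solutions agree in heights smaller than that of $\be\neq0$. Let $f(s)$ be the difference of the coefficients of their $i$th members at $-\be$. Then $f(s-\ep_i)-2f(s)+f(s+\ep_i)=0$, so $f$ is an affine function of $s$. Since $f(s+1)=z^\be f(s)$, it is zero.
\end{proof}

\section{Weyl symmetry}\label{sec:weyl}

The monopole sums for $\mu$ and $w\mu$ run over cocharacters of different groups, and the algebra $\calA$ is completed in a direction which $W$ does not preserve. In this section we show that the elements of $\bfZ$ are nevertheless invariant.

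For $n\ge0$ put $D_n(\zeta)=(q^{1-n/2}\zeta)_n(q^{1-n/2}\zeta^{-1})_n$. For $\mu$ in the Tits cone $WP_+$ put
\[
e_\mu=\prod_\al D_{-(\mu,\al^\vee)}(z^{\al^\vee}),
\]
where $\al$ runs over the finitely many positive elements of $W\{\al_i\}_{i\in I}$ with $(\mu,\al)<0$.

\begin{theorem}\label{thm:weyl}
Let $\sum_\mu[f_\mu]_\mu\in\bfZ$. Then $f_\mu=0$ for $\mu\notin WP_+$, and
\[
e_{w\mu}f_{w\mu}=w(e_\mu f_\mu)\qquad\text{for all }\mu\in WP_+,\ w\in W.
\]
\end{theorem}

The proof occupies the rest of the section. Fix $i\in I$ and abbreviate $\al=\al_i$, $\om=\om_i$, $\ep=\ep_i$ and $\zeta=z^{\al^\vee}$. Let $\calA^{\rm fin}\subset\calA$ be the subalgebra of finite sums.

\begin{lemma}\label{lem:theta}
There is an involutive ring automorphism $\theta$ of $\calA^{\rm fin}$ which commutes with all $g^s$ and satisfies
\begin{equation}\label{eq:theta}
\theta([f]_\mu)=\big[r_i(f)/D_n(\zeta)\big]_{r_i\mu}\qquad\text{if }n=(\mu,\al^\vee)\ge0 .
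\end{equation}
\end{lemma}

\begin{proof}
We have $P=\bbZ\om\oplus\al^\perp$. Put $b(\zeta)=1/\big((1-\zeta)(1-q\zeta^{-1})\big)$ and define
\[
\theta|_\bbK=r_i,\qquad\theta(t_\nu)=t_\nu\quad(\nu\in\al^\perp),\qquad\theta(t_\om)=b(\zeta)\,t_{\om-\al}.
\]
The images of the $t_\nu$ and of $t_\om$ commute, and they act on $\bbK$ by the required shifts. So $\theta$ is a ring homomorphism.

Since $2\om-\al\in\al^\perp$, we have $\theta(t_{\om-\al})=t_{2\om-\al}\,\theta(t_\om)^{-1}=b(q\zeta)^{-1}t_\om$. As $b(q\zeta)=b(\zeta^{-1})$, it follows that $\theta^2=1$. Formula \eqref{eq:theta} follows from
\[
b(\zeta)\,b(q^{-1}\zeta)\cdots b(q^{1-n}\zeta)=D_n(q^{-n/2}\zeta)^{-1}.
\]
It shows that $\theta g^s$ and $g^s\theta$ agree on the generators.
\end{proof}

Everything in Sections~\ref{sec:def} and~\ref{sec:conv} applies to the same lattice $P$ with $I$ replaced by $\{i\}$. Denote the resulting elements by $\calJ_i(s)=\prod_{u\ge s}E_i(u)$ and $\sQ^i_\la(s)=\calJ_i(s)^{-1}T_\la(s)\calJ_i(s)$.

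\begin{lemma}\label{lem:rank1}
If $(\la,\al)\ge0$ and $s(\la,\al)\in\bbZ$, then $\sQ^i_\la(s)$ lies in $\calA^{\rm fin}$ and is fixed by $\theta$.
\end{lemma}

\begin{proof}
Write $\calJ_i(0)=\sum_{a\ge0}t_{-a\al}J_a(\zeta)$. The identity $\calJ_i(0)=E_i(0)\,g^\ep(\calJ_i(0))$ reads
\[
J_a=\sum_{k=0}^a\frac{q^{k^2}\zeta^k}{(q)_{a-k}}\,J_k,\qquad J_0=1 .
\]
By a limiting case of the $q$-Chu--Vandermonde sum, its solution is $J_a=1/\big((q)_a(q\zeta)_a\big)$; see also \cite{FFJMM}. We claim that
\[
t_\om\,\calJ_i(0)=\calJ_i(0)\,\big(t_\om+b(\zeta)t_{\om-\al}\big).
\]
On the coefficient of $t_{\om-a\al}$, $a\ge1$, this says $J_a(\zeta)=J_a(q^{-1}\zeta)+J_{a-1}(q\zeta)b(q\zeta)$. After division by $J_a(\zeta)$ it becomes the identity
\[
1=\frac{1-q^a\zeta}{1-\zeta}+\frac{1-q^a}{1-\zeta^{-1}} .
\]

Thus $\sQ^i_\om(0)=t_\om+\theta(t_\om)$ is a finite sum fixed by $\theta$. So are $\sQ^i_\om(k\ep)=g^{k\ep}(\sQ^i_\om(0))$ for $k\in\bbZ$, and $T_\kappa(s)$ for $\kappa\in\al^\perp$. By Lemma~\ref{lem:fact} for the index set $\{i\}$, the element $\sQ^i_\la(s)$ is a power of $q$ times a product of these.
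\end{proof}

The point is that the lemma applies to $\la=-\al_j$ for $j\ne i$. Define the \emph{degree} of $-\sum v_j\al_j$ to be $\sum_{j\ne i}v_j$. Call a series supported on $-Q_+$ \emph{invariant} if each of its homogeneous components lies in $\calA^{\rm fin}$ and is fixed by $\theta$. The invariant series whose component of degree $0$ equals $1$ form a group.

\begin{prop}\label{prop:levi}
The series $R(s)=\calJ_i(s)^{-1}\calJ(s)$ belongs to this group.
\end{prop}

\begin{proof}
The component of degree $0$ of $\calJ(s)$ is $\calJ_i(s)$, so that of $R(s)$ is $1$. Put $E'(u)=\prod_{j\ne i}E_j(u)$. If $u^+>u$ is sufficiently close to $u$, then
\[
\calJ(u)=E'(u)E_i(u)\calJ_i(u^+)R(u^+)=E'(u)\calJ_i(u)R(u^+).
\]
Hence $R(u)=\calJ_i(u)^{-1}E'(u)\calJ_i(u)\cdot R(u^+)$. Going through one period, we obtain
\[
R(s)=F\,g(R(s)),\qquad F=\prod_{s\le u<s+1}\calJ_i(u)^{-1}E'(u)\calJ_i(u).
\]
The factors of $F$ are power series in the elements $\sQ^i_{-\al_j}(u)$, with $j\ne i$ and $u\in\ep_j\bbZ$. We have $(-\al_j,\al)\ge0$ and $u(\al_j,\al)=ud_j(\al,\al_j^\vee)\in\bbZ$. By Lemma~\ref{lem:rank1} these elements are finite sums fixed by $\theta$, and they are homogeneous of degree $1$. So $F$ is invariant.

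For the homogeneous components of $R(s)$ we get
\[
(1-g)R_n=\sum_{m=1}^nF_m\,g(R_{n-m}),\qquad n\ge1 .
\]
By induction, the right-hand side is a finite sum fixed by $\theta$. The operator $1-g$ multiplies the coefficient at $\mu$ by $1-z^{-\mu}$, which is not zero in positive degree. So $R_n$ is a finite sum. Moreover, $1-g$ is injective in degree $n$ and commutes with $\theta$, and $\theta$ preserves the degree. Hence $\theta(R_n)=R_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
For admissible $(\la,s)$ we have $\sQ_\la(s)=R(s)^{-1}\sQ^i_\la(s)R(s)$. By Lemma~\ref{lem:rank1} and Proposition~\ref{prop:levi}, the part of this series on any coset of $\bbZ\al$ is a finite sum fixed by $\theta$. This property passes to sums and products, so it holds on $\bfZ$. By \eqref{eq:theta},
\begin{equation}\label{eq:refl}
f_{r_i\mu}=r_i(f_\mu)/D_n(z^{\al_i^\vee})\qquad\text{if }n=(\mu,\al_i^\vee)\ge0 .
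\end{equation}

This holds for every $i$, so the support is $W$-stable. It lies in a finite union of cones $\la-Q_+$. Hence each $W$-orbit in the support has a maximal element, and such an element is dominant.

Finally, $r_i$ permutes the positive elements of $W\{\al_j\}_{j\in I}$ other than $\al_i$. So $e_{r_i\mu}=D_n(z^{\al_i^\vee})\,r_i(e_\mu)$ for $n\ge0$. Together with \eqref{eq:refl} this proves the formula for simple reflections, and hence for all $w$.
\end{proof}

\section{The Peterson isomorphism}\label{sec:pet}

We now compare $\bfZ$ with the quantum $K$-theory of the flag variety. Put $\calJ=\calJ(0)$ and $\Psi=\Psi_0$.

Let $\bbK((x))$ be the commutative ring of series $\sum x^\mu f_\mu$ with the same support condition as in $\calA$. We identify $\calA$ with $\bbK((x))$ as a right $\bbK$-module by $t_\mu f\mapsto x^\mu f$. The $x^{-\al_i}$ are the Novikov variables. We call the image
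\[
J=\sum_{\be\in Q_+}x^{-\be}J_\be(z)
\]
of $\calJ$ the \emph{$J$-function} of $G/B$ at the base point. At the fixed point $w$ we take $w(J)$, where $W$ acts on the coefficients only.

If all $d_i=1$, then \eqref{eq:rec} is the fermionic recursion
\[
J_\be=\sum_{0\le\ga\le\be}\frac{q^{(\ga,\ga)/2}z^\ga}{\prod_i(q)_{\be_i-\ga_i}}\,J_\ga .
\]
In type $ADE$ this recursion characterizes the $K$-theoretic $J$-function defined by stable maps \cite{GL03,BF14}, so our definition extends the usual one.

Let $\calT\subset\calA$ be the algebra of series whose coefficients are integral linear combinations of the $q^az^\nu$, $\nu\in X$. Its action on $\bbK((x))$ by left multiplication is the usual action of $q$-difference operators in the Novikov variables. Indeed, $t_\la$ acts by $x^\la$, and $z^\nu$ acts by the line bundle operator
\[
L_\nu\colon x^{-\be}f\longmapsto q^{(\nu,\be)}z^\nu\,x^{-\be}f .
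\]
The algebra $\bfZ$ acts on the right, by shifts of the equivariant parameters. For $Y\in\calA$ put $\Phi(Y)=(\calJ Y)/J$, where the quotient is taken in $\bbK((x))$.

\begin{lemma}\label{lem:phi}
The map $\Phi$ specializes at $q=1$ to a continuous isomorphism of $\bbK_1$-algebras $\Phi_1\colon\calA_1\to\bbK_1((x))$. The limits $\ell_\nu=\lim_{q\to1}(L_\nu J)/J$ exist, and
\[
\Phi_1\Psi^{-1}(t_\la)=x^\la,\qquad\Phi_1\Psi^{-1}(z^\nu)=\ell_\nu .
\]
\end{lemma}

\begin{proof}
Put $\sQ_\la=\Psi^{-1}(t_\la)$ for all $\la\in P$. By Proposition~\ref{prop:reg} this lies in $\calA_\calO$, and it equals $t_\la$ plus lower terms. So each $Y\in\calA_\calO$ is uniquely a convergent sum $\sum\sQ_\la f_\la$ with $f_\la\in\calO$. Since $\calJ\sQ_\la=t_\la\calJ$, we get $\Phi(Y)=\sum x^\la f_\la$. At $q=1$ this map is multiplicative, because $\calA_1$ is commutative and $\sQ_\la\sQ_{\la'}=\sQ_{\la+\la'}$. Finally, $\calJ\Psi^{-1}(z^\nu)=z^\nu\calJ$ corresponds to $L_\nu J$, and $\Psi^{-1}(z^\nu)\in\calA_\calO$.
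\end{proof}

Let $S=\bbZ[z^\nu\mid\nu\in X]$. The \emph{quantum line bundle} of weight $\nu$ is
\[
\mathcal L_\nu=(w(\ell_\nu))_{w\in W}\in\prod_{w\in W}\bbK_1((x)).
\]
Modulo the Novikov variables it is $(z^{w\nu})_w$, the restriction of a line bundle on $G/B$ to the fixed points. We define $QK_T(G/B)$ to be the closure, uniformly in $w$, of the $S[x^P]$-algebra generated by the $\mathcal L_\nu$. This follows the description of the quantum $K$-ring in finite type through the $q\to1$ limit of its difference equations; see \cite{GL03,IMT15}.

\begin{definition}
The \emph{Peterson subalgebra} $\bfD\subset\calA_1$ is the ring generated by $S$ and the image $\bfZ_1$ of $\bfZ$. We write $\bfZ_\loc\subset\calA$ and $\bfD_\loc\subset\calA_1$ for the algebras obtained by adjoining the $\sQ_\la^{-1}$, $\la\in P_+$.
\end{definition}

\begin{lemma}\label{lem:action}
The group $W$ acts on $\bfD$ by ring automorphisms which fix $\bfZ_1$ and extend the action on $S$. The ring $\bfD$ is stable under the Demazure operators $(1-z^{-\al_i^\vee})^{-1}(1-r_i)$.
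\end{lemma}

\begin{proof}
Let $p_a\in S$ and $Y_a=\sum f_{a,\mu}t_\mu\in\bfZ_1$. By Theorem~\ref{thm:weyl}, the coefficient of $\sum_aw(p_a)Y_a$ at $w\mu$ is
\[
e_{w\mu}^{-1}\,w\Big(e_\mu\sum_ap_af_{a,\mu}\Big)
\]
for $\mu\in WP_+$, and it is zero for other $\mu$. So $\sum p_aY_a=0$ implies $\sum w(p_a)Y_a=0$, and the action is well defined. The Demazure operators preserve $S$ and are $\bfZ_1$-linear.
\end{proof}

\begin{theorem}\label{thm:pet}
{\rm(i)} The map $\Psi$ is an isomorphism from the closure of $\bfZ_\loc$ onto $\calT$. The right action of $Y$ on $J$ equals the left action of the $q$-difference operator $\Psi(Y)$.

{\rm(ii)} The map $Y\mapsto\big(w\,\Phi_1(w^{-1}Y)\big)_{w\in W}$ is an isomorphism of $S$-algebras from $\bfD_\loc$ onto a dense subring of $QK_T(G/B)$. It satisfies
\[
\sQ_\la\mapsto x^\la,\qquad
\sQ_{\om_i}(-\ep_i)\mapsto x^{\om_i}\mathcal L_{\ep_i\om_i},\qquad
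\sQ_{\om_i}(\ep_i)\mapsto x^{\om_i}(1-x^{-\al_i})\mathcal L_{-\ep_i\om_i}.
\]
\end{theorem}

\begin{proof}
(i) Let $u\in\ep_i\bbZ$ and $\nu\in X$. Then $y_i(u)\in\calT$, and the exponent in \eqref{eq:comm} is an integer. So conjugation by $E_i(u)^{\pm1}$ multiplies $[z^\nu]_\mu$ by finitely many factors $(1-q^ky_i(u))^{\pm1}$, and it preserves $\calT$. The element $\Psi(\sQ_\la(s))$ is obtained from $T_\la(s)\in\calT$ by finitely many such conjugations. Hence $\Psi(\bfZ_\loc)\subset\calT$.

The group $X$ is generated by the $\ep_i\om_i$ and the rational multiples of those $\kappa\in P$ which are orthogonal to all $\al_j$. The image $\Psi(\bfZ_\loc)$ contains every $t_\mu$, every $T_\kappa(s)$, and the two elements \eqref{eq:pm} with $s=0$. So for all $\nu\in X$ and $\mu\in P$ it contains an element equal to $z^\nu t_\mu$ plus lower terms. Subtracting leading terms repeatedly, we see that it is dense in $\calT$. The last claim is the identity $\calJ Y=\Psi(Y)\calJ$.

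(ii) By Lemmas~\ref{lem:phi} and~\ref{lem:action}, each component of the map is a homomorphism of $S$-algebras. The component $w=1$ is injective. Let $Y$ be the value at $q=1$ of an element of $\bfZ_\loc$. By (i), $\Psi(Y)=\sum n_{\mu,\nu}t_\mu z^\nu$ with integers $n_{\mu,\nu}$. As $Y$ is fixed by $W$, Lemma~\ref{lem:phi} shows that its image is $\sum n_{\mu,\nu}x^\mu\mathcal L_\nu$. So the map takes values in $QK_T(G/B)$, and by (i) its image is dense. The three formulas follow from Theorem~\ref{thm:conv} and \eqref{eq:pm}.
\end{proof}

\section{The affine case}\label{sec:aff}

In this section we apply the results to instanton counting.

Let $\bar G$ be a simply connected simple group, with coroot lattice $\bar Q$ and coweight lattice $\bar P$. Normalize the form so that short coroots have square length $2$. Put $P=\bbZ\om_0\oplus\bar P\oplus\bbZ\de$, where $\om_0$ and $\de$ are isotropic and orthogonal to $\bar P$, and $(\om_0,\de)=1$. We add to the simple coroots of $\bar G$ the vector $\al_0=\de-\vartheta$, where $\vartheta$ is the coroot of the highest root. Thus $d_0=1$. Choose all $\om_i$ in $\bbZ\om_0\oplus\bar P$. Then
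\begin{equation}\label{eq:aff}
2\om_i-\al_i=\sum_{j\ne i}n_{ij}\om_j-\de_{i0}\,\de .
\end{equation}

Put $p=z^\de$ and $\fq=t_{-\de}$. The function $Z_k=H^{\om_0}_{\om_0-k\de}$ depends on $q$, $p$ and a point $\bar z$ of the torus of $\bar G$. It is the expression given in \cite{CFHM14} for the character of the moduli space of $\bar G$-instantons of charge $k$ on $\bbC^2$, the weights of the plane being $q^{1/2}p^{\pm1}$. We take
\[
Z(\bar z;\fq)=\sum_{k\ge0}Z_k(\bar z)\,\fq^k
\]
as the $K$-theoretic instanton partition function. For $\bar G=SL_N$ it is the Nekrasov function of \cite{NY05}, by \cite{NT17}. For $n\in\bar Q$ put $\mu_n=\om_0+n-\frac12(n,n)\de$.

\begin{theorem}\label{thm:toda}
The level one Schubert class is the dual partition function:
\[
\sQ_{\om_0}=\sum_{n\in\bar Q}\sum_{k\ge0}\Big[\frac{Z_k(p^{-n}\bar z)}{e_{\mu_n}}\Big]_{\mu_n-k\de}.
\]
Together with the other $\sQ_{\om_i}(s)$ it satisfies the equations of Theorem~\ref{thm:Q}. At $q=1$ the series $\tau_i(s)=\sQ_{\om_i}(s)$ solve the difference Toda system
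\[
\tau_i(s-\ep_i)\,\tau_i(s+\ep_i)=\tau_i(s)^2-(p^s\fq)^{\de_{i0}}\prod_{j\ne i}\prod_{a=0}^{n_{ij}-1}\tau_j\big(\ep_j\lfloor d_js+a/n_{ij}\rfloor\big),
\]
and for $s\in\bbZ$
\[
\tau_0(s)=z^{-s\om_0}t_{\om_0}\sum_{n\in\bar Q}\bar z^{-sn}t_n\,\frac{(p^s\fq)^{(n,n)/2}}{e_{\mu_n}}\,Z(p^{-n}\bar z;p^s\fq).
\]
\end{theorem}

\begin{proof}
A dominant element of $\om_0-Q_+$ has the form $\om_0+n-k\de$, where $n\in\bar Q$ is dominant and $(n,\vartheta)\le1$. The lattice $\bar Q$ contains no nonzero minuscule coweight, so $n=0$ and $k\ge0$.

The group $W$ is the semidirect product of the finite Weyl group and $\bar Q$. The translation by $n$ takes $\om_0-k\de$ to $\mu_n-k\de$. It fixes $p$, and it takes $z^\nu$ to $p^{-(\nu,n)}z^\nu$ for $\nu\in\bar P\otimes\bbQ$. Moreover, $e_{\om_0-k\de}=1$ and $e_{\mu_n-k\de}=e_{\mu_n}$. So the first formula follows from Theorem~\ref{thm:weyl}.

By Proposition~\ref{prop:reg} we may put $q=1$, and applying $g^s$ gives the formula for $\tau_0(s)$. The Toda system is Theorem~\ref{thm:Q} combined with Lemma~\ref{lem:fact} and \eqref{eq:aff}.
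\end{proof}

By Corollary~\ref{cor:unique}, the system determines all $Z_k$ at $q=1$. In type $A$ every vertex has level one, and all the tau functions are Fourier series of $Z$. In the other types the tau functions at the vertices of higher level are the Schubert classes of higher level.

\begin{example}
Let $\bar G=SL_2$, $q=1$ and $\zeta=z^{\al_1}$. The system is
\[
\tau_0(s-1)\tau_0(s+1)=\tau_0(s)^2-p^s\fq\,\tau_1(s)^2,\qquad
\tau_1(s-1)\tau_1(s+1)=\tau_1(s)^2-\tau_0(s)^2 .
\]
By Theorem~\ref{thm:weyl}, $\tau_1(0)\equiv t_{\om_1}+\frac1{(1-\zeta)(1-\zeta^{-1})}\,t_{\om_1-\al_1}$ modulo $\fq$. Taking the coefficient of $t_{2\om_0-\de}$ in the first equation at $s=0$, we find
\[
Z_1=\frac2{(1-p)(1-p^{-1})(1-\zeta)(1-\zeta^{-1})}.
\]
This is the value at $q=1$ of the character of the one-instanton space $\bbC^2\times\bbC^2/\{\pm1\}$.
\end{example}

\begin{thebibliography}{CFHM14}

\bibitem[BGM19]{BGM19} M.~Bershtein, P.~Gavrylenko, A.~Marshakov, \emph{Cluster Toda chains and Nekrasov functions}, Theoret. and Math. Phys. 198 (2019).

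\bibitem[BS17]{BS17} M.~Bershtein, A.~Shchechkin, \emph{$q$-deformed Painlev\'e $\tau$ function and $q$-deformed conformal blocks}, J. Phys. A 50 (2017).

\bibitem[BS19]{BS19} M.~Bershtein, A.~Shchechkin, \emph{Painlev\'e equations from Nakajima--Yoshioka blowup relations}, Lett. Math. Phys. 109 (2019).

\bibitem[BGT21]{BGT21} G.~Bonelli, F.~Globlek, A.~Tanzini, \emph{Counting Yang--Mills instantons by surface operator renormalization group flow}, Phys. Rev. Lett. 126 (2021).

\bibitem[BF10]{BF10} A.~Braverman, M.~Finkelberg, \emph{Pursuing the double affine Grassmannian I: transversal slices via instantons on $A_k$-singularities}, Duke Math. J. 152 (2010).

\bibitem[BF14]{BF14} A.~Braverman, M.~Finkelberg, \emph{Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BFN18]{BFN18} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).

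\bibitem[BFN19]{BFN19} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem[BFN21]{BFN21} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Line bundles on Coulomb branches}, Adv. Theor. Math. Phys. 25 (2021).

\bibitem[CW19]{CW19} S.~Cautis, H.~Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. 32 (2019).

\bibitem[CFHM14]{CFHM14} S.~Cremonesi, G.~Ferlito, A.~Hanany, N.~Mekareeya, \emph{Coulomb branch and the moduli space of instantons}, J. High Energy Phys. 2014, no.~12, 103.

\bibitem[CHZ14]{CHZ14} S.~Cremonesi, A.~Hanany, A.~Zaffaroni, \emph{Monopole operators and Hilbert series of Coulomb branches of $3d$ $\mathcal N=4$ gauge theories}, J. High Energy Phys. 2014, no.~1, 005.

\bibitem[DK14]{DK14} P.~Di Francesco, R.~Kedem, \emph{Quantum cluster algebras and fusion products}, Int. Math. Res. Not. (2014).

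\bibitem[DK24]{DK24} P.~Di Francesco, R.~Kedem, \emph{Macdonald duality and the proof of the quantum $Q$-system conjecture}, Selecta Math. 30 (2024).

\bibitem[FFJMM]{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, \emph{Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian}, Lett. Math. Phys. 88 (2009).

\bibitem[GL03]{GL03} A.~Givental, Y.-P.~Lee, \emph{Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups}, Invent. Math. 151 (2003).

\bibitem[HKOTY]{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, Y.~Yamada, \emph{Remarks on fermionic formula}, Contemp. Math. 248 (1999).

\bibitem[IMT15]{IMT15} H.~Iritani, T.~Milanov, V.~Tonita, \emph{Reconstruction and convergence in quantum $K$-theory via difference equation}, Int. Math. Res. Not. (2015).

\bibitem[K18]{K18} S.~Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.

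\bibitem[K20]{K20} S.~Kato, \emph{Darboux coordinates on the BFM spaces}, arXiv preprint, 2020.

\bibitem[LLMS18]{LLMS18} T.~Lam, C.~Li, L.~Mihalcea, M.~Shimozono, \emph{A conjectural Peterson isomorphism in $K$-theory}, J. Algebra 513 (2018).

\bibitem[LS10]{LS10} T.~Lam, M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

\bibitem[NT17]{NT17} H.~Nakajima, Y.~Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. 23 (2017).

\bibitem[NW23]{NW23} H.~Nakajima, A.~Weekes, \emph{Coulomb branches of quiver gauge theories with symmetrizers}, J. Eur. Math. Soc. 25 (2023).

\bibitem[NY05]{NY05} H.~Nakajima, K.~Yoshioka, \emph{Instanton counting on blowup II: $K$-theoretic partition function}, Transform. Groups 10 (2005).

\bibitem[NO06]{NO06} N.~Nekrasov, A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The unity of mathematics, Progr. Math. 244 (2006).

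\bibitem[P97]{P97} D.~Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

\bibitem[SS19]{SS19} G.~Schrader, A.~Shapiro, \emph{$K$-theoretic Coulomb branches of quiver gauge theories and cluster varieties}, arXiv preprint, 2019.

\bibitem[XZZ]{XZZ} R.~Xiong, K.~Zainoulline, C.~Zhong, \emph{On the formal Peterson subalgebra and its dual}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
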